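\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand\M{{\mathcal M}}
\newcommand\N{{\mathcal N}}
\newcommand\K{{\mathcal K}}
\newcommand\U{{\mathcal U}}
\newcommand\B{{\mathcal B}}
\newcommand\E{{\mathbb E}}
\newcommand\C{{\rm C}}
\newcommand\D{{\rm D}}
\newcommand\ad{{\rm Ad}}
\newcommand\id{{\rm id}}
\newcommand\tr{\operatorname{Tr}}
\newcommand\alg{{\rm alg}(\M',\M)}
\newcommand\CBe{{\mathbb{CB}}^\sigma_\varepsilon(\M)}
\newcommand\inn{{\rm in}}
\newcommand\out{{\rm out}}
\newcommand\e{\varepsilon}

\begin{document}

\title{Choi matrices of positive maps on factors of type II and III}
\author{Claude}
\date{Autonomous unpublished manuscript}

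\begin{abstract}
Han, Kye and St\o rmer attached Choi matrices to the maps on a factor which extend to normal bimodule maps over the commutant, and proved Choi's theorem for them. We remove hypotheses from this theorem for factors of type II and III. A bounded map has such an extension as soon as its Choi functional is normal. Its norm is then its completely bounded norm, and it is completely positive as soon as it is positive. Moreover, every positive map is uniquely the sum of a map in Kraus form and a positive map which dominates no nonzero map in Kraus form, and this decomposition is additive. Consequently, Choi matrices can be defined for all positive maps, and they are always positive. The decomposition theorem and automatic complete positivity both fail for every type I factor other than $\mathbb C$.
\end{abstract}
\maketitle

\section{Introduction}

Choi's theorem \cite{choi} identifies the completely positive maps on $M_n$ with the positive matrices in $M_n\otimes M_n$. The Choi matrix of any other positive map has a negative eigenvalue, which is why such maps detect entanglement \cite{horo}. Infinite dimensional versions of the correspondence have been studied in \cite{holevo,kian,magajna,stormer}, among other places. Our starting point is the version of Han, Kye and St\o rmer \cite{hks}.

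Let $\M$ be a factor on a separable Hilbert space $H$ with a separating and cyclic unit vector $x_0$, and let $E_0$ be the projection onto $\mathbb Cx_0$. A linear map $\phi:\M\to\M$ gives a map $\tilde\phi$ and a functional $d_\phi$ on the $*$-algebra $\alg$ generated by $\M'$ and $\M$, namely
$$
\tilde\phi(A'B)=A'\phi(B),\qquad d_\phi(A'B)=(A'\phi(B)x_0|x_0),\qquad A'\in\M',\ B\in\M.
$$
The class $\CBe$ consists of those $\phi$ for which $\tilde\phi$ has a normal extension to $\B(H)$. Their Choi matrices are the bounded operator $\C_\phi=\tilde\phi(E_0)$ and the trace class operator $\D_\phi$ which represents $d_\phi$. By \cite[Theorem 3.1]{hks}, a map $\phi\in\CBe$ is completely positive if and only if $\C_\phi\ge0$, if and only if $\D_\phi\ge0$, if and only if it has a Kraus decomposition in $\M$. By \cite[Theorem 4.1]{hks}, the class $\CBe$ contains all normal completely bounded maps only when $\M$ is of type I.

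We deal with the other factors. In Section 2 we show that a bounded map $\phi$ belongs to $\CBe$ whenever $d_\phi$ is normal, and that $\|\phi\|=\|\phi\|_{\rm cb}$ in this case. We also show that mere positivity of $\phi$ can be added to the above list of equivalent conditions. For finite sums $\sum M_i\,\cdot\,N_i$, the norm equality and automatic complete positivity are due to Archbold, Mathieu and Somerset \cite{ams}, on any antiliminal $C^*$-algebra.

Our main result, Theorem \ref{main}, needs no extension hypothesis. Call a map \emph{inner} if it has a Kraus decomposition in $\M$. Call a positive map $\theta$ \emph{outer} if $\theta-\psi$ is positive for no nonzero inner map $\psi$. We prove that every positive map is uniquely the sum of an inner and an outer map, and that both parts depend additively on the map. In particular, a positive map dominated by an inner map is itself inner. In Section 5 we use this to define Choi matrices for all positive maps.

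For normal completely positive maps and the completely positive order, such a decomposition comes from the associated correspondence; see Mingo \cite{mingo} for inner maps, and Okayasu \cite{okayasu} for related Lebesgue decompositions. A general positive map has no correspondence. We replace it by one-sided averaging, an idea which goes back to Christensen and Sinclair \cite{cs} for completely bounded maps. In type II we need a variant of the Liouville theorem from OpenAI's recent preprint on the Kadison--Ringrose conjecture \cite{openai}. Section 3 contains a complete proof of this variant.

We keep the notation of \cite{hks}. Thus $\ad_V(A)=V^*AV$, $\omega_{x,y}(X)=(Xx|y)$ and $(x\boxtimes y)z=(z|y)x$, and $\lan X,\varrho\ran=\tr(X\varrho)$ for trace class $\varrho$. Inner maps are the countable sums $\sum_i\ad_{V_i}$ with $V_i\in\M$ and $\sum_iV_i^*V_i$ bounded. We write $\psi\le\phi$ when $\phi-\psi$ is a positive map, and fix a free ultrafilter $\U$ on $\mathbb N$.

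\section{Positivity implies complete positivity}

We begin with a known fact on excision of states; see \cite{aap}.

\begin{lemma}\label{exc}
Suppose that $\M$ is not of type {\rm I}. For a state $\omega$, a finite set $Y\subset\M$ and $\delta>0$, there is a nonzero projection $q\in\M$ with $\|qyq-\omega(y)q\|<\delta$ for $y\in Y$.
\end{lemma}

\begin{proof}
The $C^*$-algebra $\M$ is prime and antiliminal, so its pure states are weak$^*$ dense among all states \cite[\S11.2]{dix}. We may therefore assume that $\omega$ is pure. Then $y-\omega(y)I=l_y+m_y^*$ with $\omega(l_y^*l_y)=\omega(m_y^*m_y)=0$ \cite[2.9.1]{dix}. The operator $\sum_y(l_y^*l_y+m_y^*m_y)$ is not invertible, and we take its spectral projection for $[0,\delta^2/9]$.
\end{proof}

The next proposition says that every operator is a limit of single products. The first net in it need not be bounded.

\begin{proposition}\label{prod}
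Suppose that $\M$ is not of type {\rm I}, and $X\in\B(H)$. There are nets $A'_\alpha\in\M'^+$ and $B_\alpha\in\M$ with $\|B_\alpha\|\le\|X\|$ such that
$$
A'_\alpha\to I,\qquad A'_\alpha B_\alpha\to X
$$
$\sigma$-weakly. If $X\ge0$, we may take $B_\alpha\ge0$.
\end{proposition}

\begin{proof}
Assume $\|X\|=1$, and fix $\e>0$ and finitely many normal states $\varrho_j$ of $\B(H)$. Choose a finite rank projection $F$ with $\varrho_j(F^\perp)<\e^2$, and an orthonormal basis $\xi_1,\dots,\xi_n$ of $FH$. Let $\Sigma$ be the finite set of restrictions to $\M'$ of
$$
\omega_{x_0,x_0},\quad \omega_{\xi_k,\xi_k},\quad \varrho_j,\quad \varrho_j(F\cdot F),\quad \varrho_j(F^\perp\cdot F^\perp).
$$
Their normalized sum is a faithful normal state of $\M'$, so it is given by a separating and cyclic unit vector $\Omega$ \cite{haag}. By the commutant Radon--Nikodym theorem, there are $c_k,y_\sigma\in\M$ with $\xi_k=c_k\Omega$ and $\sigma(A')=(y_\sigma A'\Omega|\Omega)$ for $\sigma\in\Sigma$.

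Apply Lemma \ref{exc} to $\omega_{\Omega,\Omega}$ and the elements $c_k^*c_l$ and $y_\sigma$. Take a unit vector $\zeta\in qH$ and $C'\in\M'$ with $\|C'\Omega-\zeta\|<\delta$, and put
$$
A'=C'^*C',\qquad B=(1+n\delta)^{-1}\sum_{k,l}(X\xi_l|\xi_k)\,c_kqc_l^*.
$$
Since $\|qc_k^*c_lq-\delta_{kl}q\|<\delta$, the row $(c_1q,\dots,c_nq)$ has squared norm at most $1+n\delta$. Thus $\|B\|\le1$, and $B\ge0$ if $X\ge0$. As $\delta\to0$, we have
$$
\begin{aligned}
\sigma(A')&=(y_\sigma C'\Omega|C'\Omega)\to\sigma(I),\qquad\sigma\in\Sigma,\\
(A'B\xi_l|\xi_k)&=(Bc_lC'\Omega|c_kC'\Omega)\to(X\xi_l|\xi_k).
\end{aligned}
$$
In particular, $FA'BF\to FXF$.

For projections $P,Q$, the Cauchy--Schwarz inequality gives
$$
|\varrho_j(PA'BQ)|^2\le\varrho_j(PA'P)\,\varrho_j(QA'Q).
$$
Using it for $(P,Q)=(F^\perp,I)$ and $(F,F^\perp)$, we get $\limsup|\varrho_j(A'B-FA'BF)|\le2\e$. Likewise $|\varrho_j(X-FXF)|\le2\e$. Hence $|\varrho_j(A'B-X)|<5\e$ and $|\varrho_j(A'-I)|<\e$ for small $\delta$.
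\end{proof}

\begin{theorem}\label{ext}
Suppose that $\M$ is not of type {\rm I}. For a bounded linear map $\phi:\M\to\M$, the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $d_\phi$ extends to a normal functional on $\B(H)$;
\item[{\rm (ii)}] $\phi\in\CBe$;
\item[{\rm (iii)}] $\phi(B)=\sum_iM_iBN_i$ with $M_i,N_i\in\M$ such that $\sum_iM_iM_i^*$ and $\sum_iN_i^*N_i$ are bounded.
\end{enumerate}
In this case, $\|\phi\|=\|\phi\|_{\rm cb}=\|\tilde\phi\|_{\rm cb}$.
\end{theorem}

\begin{proof}
The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are clear. Suppose that $d_\phi$ is represented by a trace class operator $\D$. For $P',Q'\in\M'$, $A'\in\M'^+$ and $B\in\M$, we have
\begin{equation}\label{pair}
\lan P'^*A'BQ',\D\ran=(\phi(B)A'^{1/2}Q'x_0\,|\,A'^{1/2}P'x_0).
\end{equation}
Its absolute value is at most $\|\phi\|\|B\|(A'Q'x_0|Q'x_0)^{1/2}(A'P'x_0|P'x_0)^{1/2}$. By Proposition \ref{prod},
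\begin{equation}\label{est}
|\lan P'^*XQ',\D\ran|\le\|\phi\|\,\|X\|\,\|Q'x_0\|\,\|P'x_0\|,\qquad X\in\B(H).
\end{equation}
So $(\Phi(X)Q'x_0|P'x_0)=\lan P'^*XQ',\D\ran$ defines a bounded $\M'$-bimodule map $\Phi$ on $\B(H)$ which extends $\tilde\phi$. It is normal, because $\omega_{\xi,\eta}\circ\Phi$ is normal for $\xi,\eta$ in the dense subspace $\M'x_0$.

The rest is an argument of Smith \cite{smith}. For columns $P',Q'$ over $\M'$ and a matrix $X=[X_{ij}]$ over $\B(H)$, we have
\begin{equation}\label{mat}
\sum_{i,j}(\Phi(X_{ij})Q'_jx_0|P'_ix_0)=\lan P'^*XQ',\D\ran.
\end{equation}
With the polar decompositions $P'=w|P'|$ and $Q'=v|Q'|$, we apply (\ref{est}) to $|P'|$, $w^*Xv$ and $|Q'|$, and get $\|\Phi\|_{\rm cb}\le\|\phi\|$. This proves (ii) and the norm equalities. Finally, every normal completely bounded $\M'$-bimodule map on $\B(H)$ has the form in (iii), by a theorem of Haagerup; see \cite{bs}.
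\end{proof}

\begin{theorem}\label{auto}
Suppose that $\M$ is not of type {\rm I}, and $\phi:\M\to\M$ is a bounded linear map such that $d_\phi$ is normal. Then the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\phi$ is positive;
\item[{\rm (ii)}] $\phi$ is completely positive;
\item[{\rm (iii)}] $\tilde\phi$ is completely positive on $\B(H)$;
\item[{\rm (iv)}] $\C_\phi$ is positive;
\item[{\rm (v)}] $\D_\phi$ is positive;
\item[{\rm (vi)}] $\phi$ is inner.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\phi\in\CBe$ by Theorem \ref{ext}. If $\phi$ is positive, then $\lan A'B,\D_\phi\ran\ge0$ for positive $A'$ and $B$ by (\ref{pair}), so (v) follows from Proposition \ref{prod}. The identity (\ref{mat}) gives (v) $\Rightarrow$ (iii). Both (iii) $\Rightarrow$ (vi) and (iv) $\Leftrightarrow$ (v) are in \cite[Theorem 3.1]{hks}, and (vi) $\Rightarrow$ (ii) $\Rightarrow$ (i) is clear.
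\end{proof}

Proposition \ref{prod} shows that the pair $(\M',\M)$ has no trace class entanglement witnesses: a normal functional which is nonnegative on products of positive operators is positive. See \cite{lsww} for other entanglement properties which separate type I from the remaining types.

\section{Harmonic maps on type ${\rm II}_1$ factors}

Let $(\N,\tau)$ be a type ${\rm II}_1$ factor with separable predual. Fix a countable $\|\cdot\|_2$-dense subgroup $G$ of its unitary group with $iI\in G$. Fix also a probability measure $\mu$ on $G$ with $\mu(g)=\mu(g^*)=\mu(ig)>0$ for all $g\in G$. For $y,z\in\N$, we have
\begin{equation}\label{mix}
\int|\tau(uy)|^2d\mu^{*n}(u)\to0,\qquad
\int|\tau(uyu^*z)-\tau(y)\tau(z)|^2d\mu^{*n}(u)\to0.
\end{equation}
Indeed, the integrands are coefficients of $\pi\otimes\bar\pi$, where $\pi$ is left multiplication on $L^2(\N)$ or conjugation on $L^2(\N)\ominus\mathbb C$. Since $\mu$ is symmetric and $\mu(I)>0$, the powers of $\int\pi\otimes\bar\pi\,d\mu$ converge strongly to the projection onto the invariant vectors. A nonzero invariant vector would give a nonzero finite dimensional subspace invariant under $\pi$, hence under all unitaries. The special unitary group of every sufficiently large unital matrix subalgebra acts trivially on such a subspace. These subalgebras generate $\N$, so this is impossible for both choices of $\pi$.

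The Liouville theorem of \cite[\S3]{openai} gives the conclusion of the next proposition, with the sides reversed, for a specially constructed measure. The plan of the proof is from there: a nonconstant martingale produces a multiplier on words in almost free unitaries, and this multiplier is unbounded. We use (\ref{mix}) in place of the special measure, and a semicircular element in the last step.

\begin{proposition}\label{liou}
Suppose that $T:\N\to\N$ is a bounded linear map with
$$
T(z)=\sum_g\mu(g)g^*T(gz),\qquad\|T(z)\|_2^2\le\sigma(z^*z),\qquad z\in\N,
$$
for a normal positive functional $\sigma$. Then $T(z)=zT(I)$.
\end{proposition}

\begin{proof}
Let $p$ be the spectral projection of the density of $\sigma$ for $[0,c]$. It suffices to show that $z\mapsto T(zp)-zT(p)$ is zero, and to let $c\to\infty$. So we may assume that $T(I)=0$ and that $T$ is also bounded for $\|\cdot\|_2$.

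Put $h(u)=u^*T(u)$. Then $h(iu)=h(u)$ and $h(u)=\sum_g\mu(g)h(gu)$. Along the random walk $g_n\cdots g_1$, the function $h$ is a bounded martingale in $L^2(\N)$ with mean zero. It converges in mean square, so the laws of $h$ under the measures $\mu^{*n}$ are tight. The numbers $\kappa_n=\int\|h\|_2^2\,d\mu^{*n}$ increase to a limit $\kappa$, and
\begin{equation}\label{mart}
\E\|h(vu)-h(u)\|_2^2\le\kappa-\kappa_n
\end{equation}
for independent $u,v$ with laws $\mu^{*n}$ and $\mu^{*m}$, whatever $m$ is. It is enough to prove $\kappa=0$, since $T$ then vanishes on $G$.

\smallskip
\emph{Step 1: almost orthogonal words.}
Let $u_1,\dots,u_r$ be independent with laws $\mu^{*n_1},\dots,\mu^{*n_r}$. We call $u_j^{\pm1}$ the letters of index $j$. Let $c$ be $I$, or $h(a)h(b)^*$ for letters $a,b$. Replacing $u_j$ by $iu_j$ shows that
\begin{equation}\label{phase}
\E\,\tau(wc)=0
\end{equation}
if some index has total exponent $\pm1$ or $\pm2$ in the word $w$. We claim that
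\begin{equation}\label{word}
\limsup_{n_1\to\infty}\cdots\limsup_{n_r\to\infty}|\E\,\tau(wc)|=0
\end{equation}
for each nontrivial reduced word $w$ in which no index occurs more than twice.

By (\ref{phase}), we may assume that repeated indices have opposite exponents. By tightness, $c$ lies in a fixed compact subset of $L^1(\N)$ with probability close to one. So it suffices to show that $\E|\tau(wz)|\to0$ in the same iterated sense for each fixed $z\in\N$. Let $j$ be the largest index in $w$. If it occurs once, the first limit in (\ref{mix}) applies. Otherwise $w=w'u_j^{\pm1}yu_j^{\mp1}w''$ with a nontrivial reduced word $y$. The second limit in (\ref{mix}) replaces $\tau(wz)$ by $\tau(y)\tau(w''zw')$, and induction on the length applies to $y$. This proves (\ref{word}).

For each $r$, we now fix $n_1,\dots,n_r$ so that the finitely many expectations in (\ref{word}), and all the differences $\kappa-\kappa_{n_j}$, have absolute value at most $2^{-r}$.

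\smallskip
\emph{Step 2: a three term recursion.}
Call a word simple if its indices are distinct, and let $\ell(w)$ be its last letter. In the Hilbert space ${\mathcal H}_r$ of square integrable $L^2(\N)$-valued random variables, put
$$
w_k=(2r)^{-k/2}\sum_ww,\qquad t_k=(2r)^{-k/2}\sum_ww\,h(\ell(w)),
$$
where $w$ runs through the simple words of length $k$, and $w_0=I$, $t_0=0$. Put $s_r=w_1$, which is self-adjoint. As $r\to\infty$, we have, for fixed $k$ and $l$:
\begin{enumerate}
\item[(a)] $\|T(w_k)-t_k\|\to0$;
\item[(b)] $(w_k|w_l)\to\delta_{kl}$ and $(t_{k+1}|t_{l+1})\to\kappa\delta_{kl}$;
\item[(c)] $\|s_rw_k-w_{k+1}-w_{k-1}\|\to0$ and $\|s_rt_k-t_{k+1}-t_{k-1}\|\to0$ for $k\ge1$.
\end{enumerate}
The number of words involved is polynomial in $r$. So (a) follows from (\ref{mart}), and (b) follows from Step 1.

For (c), multiply a simple word $w$ on the left by a letter $a$. The simple products give $w_{k+1}$ and $t_{k+1}$. The products with cancellation give $\frac{r-k+1}r$ times $w_{k-1}$ and $t_{k-1}$. The one exception is $s_rt_1$, where they give $\frac1{2r}\sum_ah(a)$, which has norm $O(r^{-1/2})$ by independence.

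The remaining products are reduced words of length $k+1$ with a repeated index. The squared norm of their contribution is $(2r)^{-k-1}$ times a sum of terms $\E\,\tau(v'^*vc)$ over pairs $(v,v')$ of such words. A term vanishes by (\ref{phase}) if some index occurs exactly once in the pair. If every index occurs exactly twice, then $v\ne v'$ and the term is at most $2^{-r}$ in absolute value. All other pairs involve at most $k$ indices, so there are $O(r^k)$ of them. This proves (c).

\smallskip
\emph{Step 3: the multiplier is unbounded.}
Let $\gamma$ be the semicircle law on $[-2,2]$. Its orthonormal polynomials satisfy $\lambda U_k=U_{k+1}+U_{k-1}$, with $U_{-1}=0$. Let $\Delta$ be the backward shift $U_k\mapsto U_{k-1}$. Define maps from $L^2(\gamma)$ to the Hilbert space ultraproduct $\prod_\U{\mathcal H}_r$ by
$$
JU_k=(w_k)_r,\qquad J'U_k=(t_{k+1})_r.
$$
By (b), $J$ is an isometry and $\|J'g\|=\sqrt\kappa\,\|g\|_2$. By (a), $TJ=J'\Delta$.

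For $f\in C_0(\mathbb R)$, let $f(s)$ denote left multiplication by $(f(s_r))_r$. Then
$$
f(s)Jg=J(fg),\qquad f(s)J'g=J'(fg).
$$
Indeed, this follows from (c) when $f=(\lambda-\zeta)^{-1}$ with $\zeta\notin\mathbb R$ and $g$ is $\lambda-\zeta$ times a polynomial. Such $g$ are dense in $L^2(\gamma)$, and such $f$ generate $C_0(\mathbb R)$. In particular, $Jf=(f(s_r))_r$. Hence, for $f,g\in C_0(\mathbb R)$,
$$
\sqrt\kappa\,\|g\,\Delta f\|_2=\lim_\U\|g(s_r)T(f(s_r))\|\le\|T\|\,\|f\|_\infty\|g\|_2.
$$
It follows that $\sqrt\kappa\,\|\Delta f\|_\infty\le\|T\|\|f\|_\infty$ for polynomials $f$, with both norms taken on $[-2,2]$.

On the other hand, the recursion gives $\Delta(\lambda p)=\lambda\Delta p+\int p\,d\gamma$. Take a polynomial $p$ within $1/2$ of $(\lambda^2+\delta)^{-1/2}$ on $[-2,2]$. Then $\|\lambda p\|_\infty\le2$, while $\Delta(\lambda p)(0)=\int p\,d\gamma\to\infty$ as $\delta\to0$. Therefore $\kappa=0$.
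\end{proof}

\section{Inner and outer parts of positive maps}

\begin{theorem}\label{main}
For a factor $\M\ne\mathbb C$ as above, the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\M$ is not of type {\rm I};
\item[{\rm (ii)}] every positive map $\phi:\M\to\M$ is uniquely of the form $\phi=\phi_\inn+\phi_\out$ with $\phi_\inn$ inner and $\phi_\out$ outer, and $\phi\mapsto\phi_\inn$ is additive;
\item[{\rm (iii)}] every positive map dominated by an inner map is inner;
\item[{\rm (iv)}] every positive map in $\CBe$ is completely positive;
\item[{\rm (v)}] $\|\phi\|=\|\phi\|_{\rm cb}$ for every $\phi\in\CBe$.
\end{enumerate}
\end{theorem}

The main work is in (i) $\Rightarrow$ (ii). Suppose that $\M$ is not of type I. We choose probability measures $\nu_n$ on the unit ball of $\M$ as follows.
\begin{itemize}
\item In type III, take isometries $s_1,s_2,\dots\in\M$ with orthogonal ranges, and let $\nu_n$ be uniform on $\{s_1,\dots,s_n\}$.
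\item In type II, take a nonzero finite projection $e$, with $e=I$ if $\M$ is finite, and the trace $\tau$ with $\tau(e)=1$. Put $\nu_n=\frac1n\sum_{k=1}^n\mu^{*k}$, with $\mu$ as in Section 3 for $\N=e\M e$.
\end{itemize}
For a bounded map $\phi$ and $x,y\in\M$, we define the $\sigma$-weak limits
$$
L_\phi(x)=\lim_\U\int u^*\phi(ux)\,d\nu_n(u),\qquad
\Theta(y)=\lim_\U\int u^*yu\,d\nu_n(u).
$$
The map $\Theta$ is a completely positive contraction, and
\begin{equation}\label{faith}
\Theta(ayb)=0\ \text{ for all }a,b\in\M\quad\Longrightarrow\quad y=0.
\end{equation}
Indeed, let $y\ne0$. In type III, we have $ayb=I$ for some $a,b$. In type II, we have $\Theta=\tau(e\cdot e)e$ by (\ref{mix}), and we take $b$ with $ybe\ne0$ and $a=b^*y^*$.

\begin{lemma}\label{two}
If $\M$ is of type {\rm II} and $\theta$ is a normal outer map, then $L_\theta=0$.
\end{lemma}

\begin{proof}
Assume $\|\theta\|\le1$ and write $L=L_\theta$. Since $L(x)=eL(ex)$, we only consider $x\in e\M$. Kadison's inequality \cite{kad}, applied to the real and imaginary parts of $y$, gives $\theta(y)^*\theta(y)\le\theta(y^*y+yy^*)$. We put $y=ux$ and average. By (\ref{mix}) and the normality of $\theta$,
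\begin{equation}\label{ks}
L(x)^*L(x)\le\theta(x^*x)+\tau(xx^*)I.
\end{equation}
Since $\|\nu_n*\mu-\nu_n\|\le2/n$, we also have $L(x)=\sum_g\mu(g)g^*L(gx)$. For each $y\in\M e$, the map $z\mapsto L(zx)y$ on $\N$ therefore satisfies the hypotheses of Proposition \ref{liou}, the second one by (\ref{ks}). Hence
$$
L(zx)=zL(x),\qquad z\in\N,\ x\in e\M.
$$

Next we remove the last term of (\ref{ks}). Fix $\eta\in H$ and $\delta>0$, and put $\zeta=L(x)\eta\in eH$. Choose projections $p_1,\dots,p_m\in\N$ with sum $e$ and $\tau(p_i)\le\delta$, which commute with the density of $\omega_{\zeta,\zeta}$ on $\M$. Then the projections $q'_i\in\M'$ onto $\overline{\M p_i\zeta}$ are mutually orthogonal, and $p_i\zeta=q'_ip_i\zeta=L(p_ix)q'_i\eta$. By (\ref{ks}),
$$
\begin{aligned}
\|\zeta\|^2&\le\sum_i(\theta(x^*p_ix)q'_i\eta|q'_i\eta)+\sum_i\tau(p_ixx^*)\|q'_i\eta\|^2\\
&\le(\theta(x^*x)\eta|\eta)+\delta\|x\|^2\|\eta\|^2.
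\end{aligned}
$$
Letting $\delta\to0$, we obtain
\begin{equation}\label{ks2}
L(x)^*L(x)\le\theta(x^*x),\qquad x\in e\M.
\end{equation}

Take partial isometries $v_j\in\M$ with $v_jv_j^*=e$ and $\sum_jv_j^*v_j=I$. By (\ref{ks2}), the sum $W=\sum_jv_j^*L(v_j)$ converges strongly. We have $L(xv_j^*v_j)=xv_j^*L(v_j)$, and (\ref{ks2}) with the normality of $\theta$ allows us to sum over $j$. Thus $L(x)=xW$. For $b\in\M^+$,
$$
W^*bW=\sum_jL(v_jb^{1/2})^*L(v_jb^{1/2})\le\theta(b).
$$
Since $\theta$ is outer, $W=0$.
\end{proof}

\begin{lemma}\label{three}
If $\M$ is of type {\rm III} and $\theta$ is outer, then $\widetilde{L_\theta}=R^*\Pi(\cdot)S$ for bounded operators $R,S$ and a unital $*$-representation $\Pi$ of $\alg$ which is disjoint from the identity representation on $H$.
\end{lemma}

\begin{proof}
Take finite families $y_\alpha\in\M$ and $\eta_\alpha\in H$, and independent uniform phases $z_\alpha$. We average $(\theta(yy^*)\eta|\eta)\ge0$ for $y=\sum z_\alpha y_\alpha$ and $\eta=\sum z_\alpha\eta_\alpha$, and get
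\begin{equation}\label{ph}
\sum_{\alpha,\beta}(\theta(y_\alpha y_\beta^*)\eta_\beta|\eta_\alpha)+\sum_{\alpha\ne\beta}(\theta(y_\alpha y_\alpha^*)\eta_\beta|\eta_\beta)\ge0.
\end{equation}
Now fix $y,y_1,\dots,y_m\in\M$ and $\eta,\eta_1,\dots,\eta_m\in H$. Apply (\ref{ph}) to the family consisting of $(y,\eta)$ and the pairs
$$
(y_{ik},\eta_{ik})=(n^{-1/4}s_ky_i,\ n^{-3/4}s_k\eta_i),\qquad i\le m,\ k\le n.
$$
Both $\|\sum y_{ik}y_{ik}^*\|$ and $\sum\|\eta_{ik}\|^2$ are $O(n^{-1/2})$, so the second sum in (\ref{ph}) tends to zero. With $L=L_\theta$ and $\Psi(x)=\lim_\U n^{-2}\sum_{k,l\le n}s_k^*\theta(s_kxs_l^*)s_l$, we obtain
$$
(\theta(yy^*)\eta|\eta)+2\operatorname{Re}\sum_i(L(y_iy^*)\eta|\eta_i)+\sum_{i,j}(\Psi(y_iy_j^*)\eta_j|\eta_i)\ge0.
$$
Taking $\eta=0$ shows that $\Psi$ is completely positive. Let $\Psi=R^*\pi(\cdot)R$ be its minimal Stinespring representation. Rescaling the $\eta_i$ gives
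\begin{equation}\label{cs}
\Big|\sum_i(L(y_iy^*)\eta|\eta_i)\Big|^2\le(\theta(yy^*)\eta|\eta)\,\Big\|\sum_i\pi(y_i^*)R\eta_i\Big\|^2.
\end{equation}
The case $y=I$ yields a bounded operator $S$ with $L=R^*\pi(\cdot)S$. Then (\ref{cs}) and minimality give $\|\pi(y^*)S\eta\|^2\le(\theta(yy^*)\eta|\eta)$, that is,
\begin{equation}\label{dom}
S^*\pi(b)S\le\theta(b),\qquad b\in\M^+.
\end{equation}

Since $\Psi$ takes values in $\M$, there is a representation $\pi'$ of $\M'$ which commutes with $\pi$ and satisfies $\pi'(A')R=RA'$ \cite[Theorem 1.3.1]{arv}. Since $L$ takes values in $\M$, minimality also gives $\pi'(A')S=SA'$. Let $\Pi(A'B)$ be the restriction of $\pi'(A')\pi(B)$ to the invariant subspace $\K=\overline{\rm span}\,\pi(\M)SH$. After composing $R$ with the projection onto $\K$, we have $\tilde L=R^*\Pi(\cdot)S$.

Suppose that a contraction $Q:H\to\K$ intertwines the identity representation with $\Pi$. Then $W=Q^*S$ commutes with $\M'$, so $W\in\M$. By (\ref{dom}), we have $\ad_W\le\theta$, and so $W=0$. Hence $Q^*\pi(x)S=xW=0$ for all $x\in\M$, and $Q=0$.
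\end{proof}

\begin{proposition}\label{indep}
Suppose that $\M$ is not of type {\rm I}. If a difference $\psi$ of two inner maps is a real linear combination of outer maps, then $\psi=0$.
\end{proposition}

\begin{proof}
Write $\psi=\sum_i\epsilon_i\ad_{V_i}$ with $\epsilon_i=\pm1$ and $\sum V_i^*V_i\le CI$. Taking the normal part of a bounded map is a linear operation. The normal part of a positive map is positive and is dominated by that map. So we may assume that the outer maps in question are normal.

For $\|u\|,\|x\|\le1$, we have the uniform estimate
$$
\Big|\sum_{i>m}\epsilon_i(u^*V_i^*uxV_i\xi|\eta)\Big|^2\le C\|\eta\|^2\sum_{i>m}\|V_i\xi\|^2.
$$
Hence $L_\psi(x)=\sum_i\epsilon_i\Theta(V_i)^*xV_i$. Since $\sum\Theta(V_i)^*\Theta(V_i)\le CI$, the map $\widetilde{L_\psi}$ extends to the normal map
$$
\Phi(X)=\sum_i\epsilon_i\Theta(V_i)^*XV_i,\qquad X\in\B(H).
$$

We claim that $\Phi=0$. In type II this follows from Lemma \ref{two}. In type III, Lemma \ref{three} and a finite direct sum give $\Phi=R^*\Pi(\cdot)S$ on $\alg$, with $\Pi$ disjoint from the identity representation. The von Neumann algebra generated by the range of $\id\oplus\Pi$ then contains $X\oplus0$ for every $X\in\B(H)$. The normal map $X\oplus Y\mapsto\Phi(X)-R^*YS$ vanishes on this algebra, which proves the claim.

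Evaluating $\Phi$ on rank one operators, we get $\Theta(Y_{\xi,\eta})=0$ for all $\xi,\eta\in H$, where
$$
Y_{\xi,\eta}=\sum_i\epsilon_i(\eta|V_i\xi)V_i.
$$
This series converges in norm, because its coefficients are square summable.

For invertible $a,b\in\M$, the operation $\phi\mapsto\ad_b\circ\phi\circ\ad_a$ preserves outer maps and replaces $V_i$ by $aV_ib$. We apply the above conclusion to the image of $\psi$ and the vectors $b^{-1}\xi$ and $(a^*)^{-1}\eta$. This gives $\Theta(aY_{\xi,\eta}b)=0$. The invertible elements span $\M$, so $Y_{\xi,\eta}=0$ by (\ref{faith}). Applying $Y_{\xi,\eta}$ to $\xi$ shows that $\sum_i\epsilon_iV_i\xi\boxtimes V_i\xi=0$. Therefore $(\psi(x)\xi|\xi)=0$ for all $x$ and $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i), and let $\phi$ be positive. Starting from $\theta_0=\phi$, put
$$
m_n=\sup\{\|Vx_0\|^2:\ad_V\le\theta_{n-1}\}.
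$$
Choose $V_n$ with $\ad_{V_n}\le\theta_{n-1}$ and $\|V_nx_0\|^2\ge m_n/2$, and put $\theta_n=\theta_{n-1}-\ad_{V_n}$. Then $\sum V_n^*V_n\le\phi(I)$, so $m_n\to0$. The map $\theta=\phi-\sum_n\ad_{V_n}$ is positive. If $\ad_V\le\theta$, then $\|Vx_0\|^2\le m_n$ for every $n$, and so $V=0$. Thus $\theta$ is outer, and a decomposition exists.

Two decompositions of $\phi$ coincide by Proposition \ref{indep}. The same proposition applies to $(\phi+\phi')_\inn-\phi_\inn-\phi'_\inn$, and gives additivity. This proves (ii). Conditions (iv) and (v) follow from Theorems \ref{auto} and \ref{ext}.

Assume (ii), and let $\phi+\phi'$ be inner with $\phi,\phi'$ positive. Then $\phi_\out+\phi'_\out=0$, so $\phi_\out=0$. This proves (iii).

Finally, let $\M$ be of type I, and let $p\in\M$ be a sum of two orthogonal minimal projections. The map $t(x)=(pxp)^{\sf t}$, with the transpose of $p\M p\simeq M_2$, belongs to $\CBe$. It is positive and is dominated by the inner map $x\mapsto\tr(pxp)p$. It is not completely positive, and $\|t\|=1<2=\|t\|_{\rm cb}$. So (iii), (iv) and (v) all fail.
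\end{proof}

\section{Choi matrices of arbitrary positive maps}

In this section, $\M$ is not of type I. By Theorem \ref{ext} (iii) and polarization, $\CBe$ is the linear span of the inner maps. By Theorem \ref{main}, the correspondence $\phi\mapsto\phi_\inn$ extends to a linear projection from the span of all positive maps onto $\CBe$. On this span we define
$$
\C_\phi=\C_{\phi_\inn},\qquad\D_\phi=\D_{\phi_\inn},
$$
which extends the definition in \cite{hks}. For positive $\phi$ and inner $\psi\le\phi$, additivity shows that
\begin{equation}\label{largest}
\phi_\inn-\psi=(\phi-\psi)_\inn
\end{equation}
is inner. Thus $\phi_\inn$ is the largest inner map below $\phi$.

\begin{theorem}\label{all}
For every positive map $\phi:\M\to\M$, we have the following:
\begin{enumerate}
\item[{\rm (i)}] $\C_\phi$ and $\D_\phi$ are positive, and each of them vanishes if and only if $\phi$ is outer;
\item[{\rm (ii)}] $\D_\phi$ is the largest positive trace class operator $\varrho$ with $\lan A'B,\varrho\ran\le d_\phi(A'B)$ for all $A'\in\M'^+$ and $B\in\M^+$;
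\item[{\rm (iii)}] $\tr\D_\phi\le(\phi(I)x_0|x_0)$, with equality if and only if $\phi$ is inner;
\item[{\rm (iv)}] $(\ad_b\circ\phi\circ\ad_a)_\inn=\ad_b\circ\phi_\inn\circ\ad_a$ for all $a,b\in\M$;
\item[{\rm (v)}] $\phi$ is $k$-positive if and only if $\phi_\out$ is $k$-positive.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\phi_\inn=\sum\ad_{V_i}$, then $\C_\phi=\sum V_i^*x_0\boxtimes V_i^*x_0$ and $\D_\phi=\sum V_ix_0\boxtimes V_ix_0$. This gives (i). It also gives (iii), since the difference of the two sides is $(\phi_\out(I)x_0|x_0)$.

The operator $\D_\phi$ satisfies the inequalities in (ii), because $\phi_\inn\le\phi$. Let $\varrho\ge0$ satisfy them. For $B\in\M^+$, the positive functional $A'\mapsto\lan A'B,\varrho\ran$ on $\M'$ is dominated by $\|\phi(B)\|\omega_{x_0,x_0}$. It therefore equals $A'\mapsto(A'\psi(B)x_0|x_0)$ for a unique $\psi(B)\in\M^+$. This defines a positive map $\psi\le\phi$ for which $d_\psi$ is represented by $\varrho$. By Theorem \ref{auto}, $\psi$ is inner, and so $\varrho=\D_\psi\le\D_\phi$ by (\ref{largest}).

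For invertible $a,b$, the identity (iv) follows from uniqueness. In general, replace $a,b$ by $a+tI,b+tI$ with real $t$. By linearity of the projection, both sides are polynomials in $t$. They agree for large $t$, hence at $t=0$.

If $\phi_\out$ is $k$-positive, then so is $\phi$. Conversely, suppose that $\Phi=\id_k\otimes\phi$ is positive. We apply our results to the factor $M_k\otimes\M$ in standard form. The map $\Phi$ commutes with $\ad_a$ for all $a\in M_k\otimes I$, and so does $\Phi_\inn$ by (iv). By polarization, $\Phi_\inn$ is an $M_k$-bimodule map. Hence $\Phi_\inn=\id_k\otimes\psi$, where $\psi$ is inner. By (iv) with $a=b=e_{11}\otimes I$, the map $X\mapsto e_{11}\otimes(\phi-\psi)(X_{11})$ is outer, and so $\phi-\psi$ is outer. Therefore $\phi_\out=\phi-\psi$, and $\id_k\otimes\phi_\out=\Phi_\out$ is positive.
\end{proof}

\begin{corollary}\label{pp}
Suppose that $\phi$ is $k$-positive, $\psi$ is inner, and $\phi-\psi$ is positive. Then $\phi-\psi$ is $k$-positive. In particular, if $\phi$ is completely positive, then so is $\phi-\psi$.
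\end{corollary}

\begin{proof}
Write $\phi-\psi=\phi_\out+(\phi_\inn-\psi)$, and use (\ref{largest}) and Theorem \ref{all} (v).
\end{proof}

When $\phi$ is a conditional expectation and $\psi=\lambda\,\id$, the hypothesis is the Pimsner--Popa inequality \cite{pp}. The passage to complete positivity in that case has been studied in \cite{bdh,fk}.

We close with the limits of these results. The extended correspondences are not injective. For example, $x\mapsto\omega_{x_0,x_0}(x)I$ is outer: for $V\ne0$, there are projections $p$ with $\|px_0\|$ arbitrarily small and $\|V^*pV\|\ge\|V\|^2/2$. Its Choi matrices therefore vanish. By Theorem \ref{all} (ii), this is unavoidable if $\D_\phi$ is to be positive and dominated by $d_\phi$ on products of positive operators. We have also not defined inner parts for bounded maps outside the span of the positive maps. We do not know whether $\phi\mapsto\phi_\inn$ extends, for every factor of type II or III, to a contractive projection on all normal bounded maps which satisfies Theorem \ref{all} (iv).

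\end{document}
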